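\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remarknonum}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Mreg}{M^{\mathrm{reg}}}
\newcommand{\gbi}{g_{\mathrm{bi}}}

\begin{document}

\title[Lifting Positive Ricci Curvature]{How to Lift Positive Ricci Curvature with One Explicit Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Searle and Wilhelm that lifts positive
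Ricci curvature from $M/G$ to $M$. A single conformal factor, built from the
trace norm of the infinitesimal action, treats all of the singular orbits at
once.
\end{abstract}

\maketitle

\section*{Introduction}

A compact homogeneous space has an invariant metric of positive Ricci curvature
precisely when its fundamental group is finite \cite{N}, \cite{Ber}. Searle and
Wilhelm extended the existence statement to $G$--manifolds with Ricci positive
orbit spaces.

\begin{theoremlet}[{\cite[Theorem A]{SW}}]\label{main}
Let $(M,g)$ be a compact Riemannian manifold with an effective, isometric action
of a compact, connected Lie group $G$. If the principal orbits have finite
fundamental group, and $M/G$ with its orbital distance metric has Ricci
curvature $\geq 1$, then $M$ carries a $G$--invariant metric of positive Ricci
curvature.
\end{theoremlet}

\begin{remarknonum}
As in \cite{SW}, the curvature hypothesis is needed only on the Riemannian
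manifold $\Mreg/G$, where $\Mreg$ is the union of the principal orbits.
\end{remarknonum}

We prove Theorem \ref{main} by writing the metric down. Fix a bi-invariant
metric $\gbi$ on $G$. Let $K_x:\mathfrak g\to T_xM$ send $k$ to the value at $x$
of the Killing field $k_M$ that it generates. For $\delta>0$ put
\[
\phi_\delta(x)=\tr\sqrt{\delta^2I+K_x^*K_x}.
\]
The operator under the root is positive definite, and replacing $x$ by $ax$
conjugates it by $\mathrm{Ad}_a$. So $\phi_\delta$ is smooth and $G$--invariant
on all of $M$.

\begin{theoremlet}\label{explicit}
Under the hypotheses of Theorem \ref{main}, choose $\varepsilon>0$ small enough,
then $\delta>0$ small enough, and then $t$ large enough. The Cheeger deformation
$\tilde g_t$ of
\[
\tilde g=e^{-2\varepsilon\phi_\delta}g
\]
is $G$--invariant and has positive Ricci curvature.
\end{theoremlet}

The earlier work closest to ours is the following. For free actions,
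Theorem \ref{main} is due to Nash \cite{N}. The general case was settled in
\cite{SW} by a conformal change followed by a Cheeger deformation \cite{Cheeg},
two tools that Bettiol had also used together \cite{Bet}. Cavenaghi, e Silva and
Speran\c ca \cite{CSS} showed that a Cheeger deformation alone suffices under
extra hypotheses on the isotropy representations, and that it does not suffice
in general. We know of no earlier proof of the full theorem other than the one
in \cite{SW}.

The two-step plan that we follow belongs to Searle and Wilhelm. So does the idea
that the logarithm of the conformal factor should be $C^1$--small, nearly
concave, and very concave in directions that leave the singular set. They
construct such a function by induction over the orbit type strata, using Jacobi
field estimates in tubes around each stratum, cutoff functions, and equivariant
smoothing.

What is new here is the function $\phi_\delta$, which replaces that entire
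construction. It is a convex, Lipschitz function of $K_x$, and $K_x$ is smooth in
$x$. Hence its gradient is bounded and its Hessian is bounded below,
independently of $\delta$. On the other hand, the trace norm $\phi_0$ has a
corner wherever the rank of $K_x$ drops. So at every singular orbit, whatever its
type, the Hessian of $\phi_\delta$ has an eigenvalue of order $1/\delta$. The
convexity of such functions of singular values is classical \cite{vN},
\cite{Lew}, and we prove the one inequality of this kind that we use.

The second step also becomes shorter. One inequality, valid at principal points,
serves both near the singular set and away from it. It is a form of M\"uter's
curvature formula \cite{Zil}, traced as in \cite[Section 2.2]{CSS}. The resulting
bound is uniform, so it extends to the non-principal orbits by continuity. In
particular, exceptional orbits require no separate treatment. We do not consider
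the results of \cite{SW} on almost non-negative curvature.

Section \ref{notation} lists the standard facts on which the proof relies.
Section \ref{conformal} treats the conformal change, and Section \ref{cheeger}
the Cheeger deformation. They are combined in Section \ref{lift} to prove
Theorem \ref{explicit}, and with it Theorem \ref{main}.

\section{Notation, Conventions, and Background}\label{notation}

From now on $(M,g)$ and $G$ are as in Theorem \ref{main}. As usual, $M$ is
connected and has no boundary. The kernel of $K_x$ is the Lie algebra
$\mathfrak g_x$ of the isotropy group $G_x$, and we set
$\mathfrak m_x=\mathfrak g_x^\perp$. The normal space to the orbit at $x$ is
$\mathcal H_x=\ker K_x^*$. Its elements are called \emph{horizontal}. It is
unaffected by conformal changes.

\subsection{Orbits}
We use two facts about compact $G$--manifolds \cite[Chapter IV]{Bred}. First,
$\Mreg$ is open and dense, its isotropy groups are all conjugate, and
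$\pi:\Mreg\to\Mreg/G$ is a smooth fiber bundle. Each invariant metric makes $\pi$
a Riemannian submersion.

Second, there are only finitely many conjugacy classes of isotropy groups. So
the intrinsic diameters of the identity components $G_x^0$ have a common bound
$D>0$. Since the geodesics of $G_x^0$ through the identity are one-parameter
subgroups,
\begin{equation}\label{diam}
G_x^0=\{\exp k \mid k\in\mathfrak g_x,\ |k|\leq D\}\quad\text{for all }x\in M.
\end{equation}

Let $n=\dim M$ and $m=\dim \Mreg/G$. The \emph{singular set}
\[
\Sigma=\{x\in M\mid \operatorname{rank}K_x<n-m\}
\]
is the union of the orbits of less than maximal dimension. It is compact. We have
$m\neq1$, because $1$--manifolds are flat, and if $m=0$, the action is
transitive. Thus $m\geq2$ whenever $\Sigma\neq\emptyset$.

\subsection{Curvature}
We abbreviate $R(v,u,u,v)$ to $\curv(v,u)$. The following three formulas can be
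found in \cite[Chapters 1, 7 and 9]{Besse}. For $\gbi$ we have
$\curv(k,k')=\frac14|[k,k']|^2$.

For a symmetric bilinear form $B$, put
\[
B^\wedge(v,u)=B(v,v)|u|^2+B(u,u)|v|^2-2B(v,u)g(v,u).
\]
Then $g^\wedge(v,u)=2|v\wedge u|^2$, and $B\geq0$ implies $B^\wedge\geq0$ by the
Cauchy--Schwarz inequality. The curvature of $\tilde g=e^{2f}g$ is given by
\begin{equation}\label{conf formula}
e^{-2f}\curv_{\tilde g}=\curv_g+
\left(-\Hess_f+df\otimes df-\tfrac12|df|^2g\right)^\wedge .
\end{equation}

Finally, let $q$ be a Riemannian submersion, let $v,u$ be $q$--horizontal vectors
at a point, and let $V_j$ be $q$--vertical fields that are nonzero and pairwise
orthogonal at that point. O'Neill's formula gives
\begin{equation}\label{ONeill}
\curv(dq\,v,dq\,u)\geq\curv(v,u)
+3\sum_j\frac{\langle v,\nabla_uV_j\rangle^2}{|V_j|^2},
\end{equation}
with equality if the $V_j$ span the vertical space.

\section{Conformal Change}\label{conformal}

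The Ricci curvature of a Cheeger deformation is bounded below by a weighted trace
of the original curvature, in which horizontal directions have weight $1$. In
this section we make every such trace positive near $\Sigma$, while keeping the
quotient Ricci positive.

\begin{theorem}\label{conf thm}
If $\varepsilon$ is small enough, and $\delta$ is small enough in terms of
$\varepsilon$, then $\tilde g=e^{-2\varepsilon\phi_\delta}g$ has the following
properties.
\begin{enumerate}
\item The metric that $\tilde g$ induces on $\Mreg/G$ has Ricci curvature
$\geq\frac12$.
\item There is an open neighborhood $\Omega$ of $\Sigma$ such that, for
$x\in\Omega\cap\Mreg$ and $v\in T_xM$,
\[
\sum_{i=1}^nw_i\curv_{\tilde g}(v,e_i)\geq|v|_{\tilde g}^2 .
\]
Here $\{e_i\}$ is any $\tilde g$--orthonormal basis with
$e_1,\dots,e_m\in\mathcal H_x$, and the $w_i\in[0,1]$ are any weights with
$w_1=\dots=w_m=1$.
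\end{enumerate}
\end{theorem}

The positivity in Part 2 comes from a single horizontal direction. In the rest of
this section, norms and derivatives refer to $g$.

\begin{keylemma}\label{key}
Let $N>0$. For every sufficiently small $\delta$ there is an open neighborhood
$\Omega$ of $\Sigma$ such that each $x\in\Omega\setminus\Sigma$ has a unit vector
$Z\in\mathcal H_x$ with $\Hess_{\phi_\delta}(Z,Z)\geq N$.
\end{keylemma}

To prove this we estimate the derivatives of $\phi_\delta$. Recall that for
$k\in\mathfrak g_p$ and $X\in\mathcal H_p$, the curve $s\mapsto\exp(sk)_*X$ stays
in $\mathcal H_p$, has constant speed, and has initial velocity $\nabla_Xk_M$. In
particular, $\nabla_Xk_M\in\mathcal H_p$.

\begin{lemma}\label{hessian}
There is a $C>0$, independent of $\delta$, for which the following hold.
\begin{enumerate}
\item On all of $M$, $|d\phi_\delta|\leq C$ and $\Hess_{\phi_\delta}\geq-Cg$.
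\item For $p\in M$ and unit vectors $X\in\mathcal H_p$ and $k\in\mathfrak g_p$,
\[
\Hess_{\phi_\delta}(X,X)\geq\frac1\delta|\nabla_Xk_M|^2-C.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(r)=\sqrt{\delta^2+r^2}$, so that $|\rho'|\leq1$, $\rho''>0$ and
$\rho''(0)=1/\delta$. Suppose that $\{k_i\}$ is an orthonormal basis of
$\mathfrak g$, and that the vectors $u_i\in T_xM$ are pairwise orthogonal, each
of length $1$ or $0$. We claim that
\begin{equation}\label{support}
\phi_\delta(x)\geq\sum_i\rho(r_i),\qquad\text{where }r_i=g(K_xk_i,u_i).
\end{equation}
To see this, define linear maps $L,U:\mathfrak g\to\mathfrak g\oplus T_xM$ by
\[
Lk_i=(\delta k_i,K_xk_i),\qquad Uk_i=\frac{(\delta k_i,r_iu_i)}{\rho(r_i)}.
\]
Then $U$ is an isometric embedding and $L^*L=\delta^2I+K_x^*K_x$. Computing
$\tr(U^*L)$ in the basis $\{k_i\}$, and again in an orthonormal eigenbasis
$\{b_i\}$ of $L^*L$, we get
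\[
\sum_i\rho(r_i)=\sum_i\langle Lb_i,Ub_i\rangle\leq\sum_i|Lb_i|=\phi_\delta(x),
\]
as claimed.

Now let $X\in T_pM$ be any unit vector, and take $\{k_i\}$ to be an orthonormal
eigenbasis of $K_p^*K_p$. The vectors $K_pk_i$ are pairwise orthogonal, so we can
choose $u_i\in T_pM$ as above with $K_pk_i=|K_pk_i|u_i$. Parallel translate the
$u_i$ along $\gamma(s)=\exp_p(sX)$, and let $r_i(s)=g(K_{\gamma(s)}k_i,u_i(s))$.
By \eqref{support}, the function $\phi_\delta(\gamma(s))-\sum_i\rho(r_i(s))$ is
non-negative, and by our choices it vanishes at $s=0$. So, at $s=0$,
\begin{align*}
d\phi_\delta(X)&=\sum_i\rho'(r_i)r_i',\\
\Hess_{\phi_\delta}(X,X)&\geq\sum_i\rho'(r_i)r_i''+\sum_i\rho''(r_i)(r_i')^2 .
\end{align*}
By compactness, $|\nabla k_M|$ and $|\nabla^2k_M|$ are bounded uniformly over all
unit $k\in\mathfrak g$. Hence $\sum|r_i'|$ and $\sum|r_i''|$ are at most some $C$
that is independent of $p$, $X$ and $\delta$. This proves Part 1.

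For Part 2 we may assume $\nabla_Xk_M\neq0$. This vector is orthogonal to the
image of $K_p$, and $K_pk=0$. So above we may take $k_1=k$,
$u_1=\nabla_Xk_M/|\nabla_Xk_M|$, and $u_i=0$ for every other $i$ with $K_pk_i=0$.
Then $r_1(0)=0$ and $r_1'(0)=|\nabla_Xk_M|$, so the term $\rho''(r_1)(r_1')^2$
equals $|\nabla_Xk_M|^2/\delta$.
\end{proof}

\begin{proof}[Proof of the Key Lemma]
If $\Sigma=\emptyset$, take $\Omega=\emptyset$. Otherwise, given $x\notin\Sigma$,
let $\gamma:[0,\ell]\to M$ be a unit speed, shortest geodesic from $\Sigma$ to
$x$. Put $p=\gamma(0)$, $X=\gamma'(0)$ and $Z=\gamma'(\ell)$. By the first
variation formula, $X$ is orthogonal to every smooth curve in $\Sigma$ that
passes through $p$. In particular, $X\in\mathcal H_p$. Since $g(\gamma',k_M)$ is
constant for each Killing field $k_M$, we also have $Z\in\mathcal H_x$.

The average $Y=\int_{G_p^0}a_*X\,da$ is fixed by $G_p^0$. So $G_p^0$ fixes each
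point of the geodesic $s\mapsto\exp_p(sY)$, which therefore lies in $\Sigma$. It
follows that $g(Y,X)=0$. Hence some $a\in G_p^0$ has $g(a_*X,X)\leq0$, that is,
$|a_*X-X|\geq\sqrt2$. Using \eqref{diam}, write $a=\exp(\tau k)$ with
$k\in\mathfrak g_p$, $|k|=1$ and $0<\tau\leq D$. The curve $s\mapsto\exp(sk)_*X$
runs from $X$ to $a_*X$ in time $\tau$, so $|\nabla_Xk_M|\geq\sqrt2/D$. By
Lemma \ref{hessian},
\[
\Hess_{\phi_\delta}(X,X)\geq\frac{2}{\delta D^2}-C.
\]

Fix any $\delta$ for which the right side is at least $N+1$, and then choose
$\sigma>0$ with $\sigma\max_M|\nabla\Hess_{\phi_\delta}|\leq1$. If $\ell<\sigma$,
then $\Hess_{\phi_\delta}(\gamma',\gamma')$ varies by at most $1$ along $\gamma$,
so $\Hess_{\phi_\delta}(Z,Z)\geq N$. Thus we can take
$\Omega=\{x\mid\dist(x,\Sigma)<\sigma\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conf thm}]
Choose $\varepsilon$ so that $\eta=\varepsilon C\leq\frac1{8n}$. Put
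$f=-\varepsilon\phi_\delta$ and
\[
B=-\Hess_f+df\otimes df+\left(2\eta-\tfrac12|df|^2\right)g .
\]
By Lemma \ref{hessian}, $|df|\leq\eta\leq1$, and so
\begin{equation}\label{B}
B\geq\varepsilon\left(\Hess_{\phi_\delta}+Cg\right)\geq0 .
\end{equation}
Formula \eqref{conf formula} becomes
\begin{equation}\label{new curv}
\curv_{\tilde g}(v,e^{-f}u)=\curv_g(v,u)-4\eta|v\wedge u|^2+B^\wedge(v,u).
\end{equation}
Since $\tilde g\leq g$, it is enough to prove both lower bounds with lengths
measured in $g$.

The function $f$ descends to $\Mreg/G$. Its differential and Hessian there are
the restrictions of $df$ and $\Hess_f$ to horizontal vectors. So
\eqref{new curv} also holds for the two quotient metrics, with $B$ replaced by
its horizontal restriction. Tracing over $u$ and dropping $B^\wedge\geq0$, we see
that the new quotient metric satisfies
$\Ric(v,v)\geq(1-4\eta m)|v|^2\geq\frac12|v|^2$. This is Part 1.

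For Part 2, let $\kappa=1+\max|\sec_g|$, and take $\delta$ and $\Omega$ from the
Key Lemma with $N=2(n\kappa+1)/\varepsilon$. If $\Sigma$ is empty, so is
$\Omega$; hence we may assume $m\geq2$. Let $T$ be the trace of $B$ on
$\mathcal H_x$. By \eqref{B} and the Key Lemma,
$T\geq B(Z,Z)\geq\varepsilon N$. Let $y$ be the horizontal part of $v$. Since
$B\geq0$,
\[
2B(v,y)\leq2B(v,v)+\tfrac12B(y,y)\leq mB(v,v)+\tfrac12T|v|^2 .
\]
The vectors $u_i=e^fe_i$ are $g$--orthonormal, so
\[
\sum_{i=1}^mB^\wedge(v,u_i)=mB(v,v)+T|v|^2-2B(v,y)\geq\tfrac12T|v|^2 .
\]
The terms $B^\wedge(v,u_i)$ with $i>m$ are non-negative, so \eqref{new curv}
gives
\[
\sum_{i=1}^nw_i\curv_{\tilde g}(v,e_i)
\geq\left(\tfrac12\varepsilon N-n\kappa\right)|v|^2=|v|^2 .\qedhere
\]
\end{proof}

\section{Cheeger Deformations}\label{cheeger}

In this section and the next, norms, adjoints, covariant derivatives and $\curv$
on $M$ refer to $\tilde g$. For $t>0$, give $G\times M$ the product metric
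$t^{-1}\gbi+\tilde g$. The fibers of
\[
q:G\times M\longrightarrow M,\qquad q(a,x)=ax,
\]
are the orbits of the free isometric action $b(a,x)=(ab^{-1},bx)$. The
\emph{Cheeger deformation} $\tilde g_t$ is the metric on $M$ that makes $q$ a
Riemannian submersion \cite{Cheeg}. It is $G$--invariant, because the left
translations of the first factor are isometries that cover the action on $M$.

The $q$--vertical distribution is spanned by the fields $V_k=(-k_G,k_M)$, where
$k_G$ is the left invariant field of $k\in\mathfrak g$. So the $q$--horizontal
vectors at $(e,x)$ are
\[
\hat v=(tK_x^*v,v),\qquad v\in T_xM .
\]
The map $Ch_t(v)=dq(\hat v)=(I+tK_xK_x^*)v$ is a smooth automorphism of $TM$.

Now fix $x\in\Mreg$, and write $K=K_x$. Let $e_1,\dots,e_n$ be an orthonormal
eigenbasis of $KK^*$, with eigenvalues
\[
0=\lambda_1=\dots=\lambda_m<\lambda_{m+1}\leq\dots\leq\lambda_n .
\]
Then $e_1,\dots,e_m$ span $\mathcal H_x$. The vectors
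$k_j=K^*e_j/\sqrt{\lambda_j}$ with $j>m$ form an orthonormal basis of
$\mathfrak m_x$, and $Kk_j=\sqrt{\lambda_j}\,e_j$. Define quadratic forms on
$T_xM$ by
\begin{align*}
A_j(v)&=\frac3{\lambda_j}\sum_{i\leq m}
\tilde g\big(v,\nabla_{e_i}(k_j)_M\big)^2\qquad(j>m),\\
\mathcal R(v)&=\sum_{i\leq m}\curv(v,e_i)+\sum_{j>m}A_j(v).
\end{align*}
Apply the equality case of \eqref{ONeill} to $\pi$ and the fields $(k_j)_M$.
Together with Part 1 of Theorem \ref{conf thm}, it gives
\begin{equation}\label{quotient}
\mathcal R(y)=\Ric_{\Mreg/G}(d\pi\,y,d\pi\,y)\geq\tfrac12|y|^2
\qquad\text{for }y\in\mathcal H_x .
\end{equation}
Applying \eqref{ONeill} to $q$ instead gives the next inequality (cf.\
\cite{Zil}, \cite{CSS}).

\begin{proposition}\label{ricci prop}
Let $w_i=1/(1+t\lambda_i)$. For all $v\in T_xM$,
\begin{multline*}
\Ric_{\tilde g_t}(Ch_tv,Ch_tv)\geq\sum_{i=1}^nw_i\curv(v,e_i)\\
+\sum_{j>m}(1-w_j)\left(A_j(v)+\frac{t^2}4\big|[K^*v,k_j]\big|^2\right).
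\end{multline*}
\end{proposition}

\begin{proof}
The vectors $\sqrt{w_i}\,\hat e_i$ form an orthonormal basis of the
$q$--horizontal space. So the left side equals
$\sum_iw_i\curv_{\tilde g_t}(Ch_tv,Ch_te_i)$.

For $j>m$ we have $\hat e_j=(t\sqrt{\lambda_j}\,k_j,e_j)$. Dropping the last term
of \eqref{ONeill} leaves the curvature of the product, so
\[
\curv_{\tilde g_t}(Ch_tv,Ch_te_j)\geq\curv(v,e_j)
+\frac{t^3\lambda_j}4\big|[K^*v,k_j]\big|^2 .
\]

For $i\leq m$ we have $\hat e_i=(0,e_i)$, and hence
$\nabla_{\hat e_i}V_k=(0,\nabla_{e_i}k_M)$. At $(e,x)$ the fields $V_{k_j}$ are
pairwise orthogonal, and $|V_{k_j}|^2=t^{-1}+\lambda_j=\lambda_j/(1-w_j)$. So
\eqref{ONeill} gives
\[
\curv_{\tilde g_t}(Ch_tv,Ch_te_i)\geq\curv(v,e_i)+
\sum_{j>m}\frac{3(1-w_j)}{\lambda_j}\,\tilde g\big(v,\nabla_{e_i}(k_j)_M\big)^2 .
\]
Multiply these inequalities by their weights and add, using $w_i=1$ for $i\leq m$
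and $t\lambda_jw_j=1-w_j$.
\end{proof}

\section{Lifting Positive Ricci Curvature}\label{lift}

Fix $\tilde g$ and $\Omega$ as in Theorem \ref{conf thm}. Theorem \ref{explicit}
will follow from two estimates, one on $\Omega$ and one on its complement.

\begin{theorem}\label{estimate}
Let $x\in\Mreg$ and $v\in T_xM$.
\begin{enumerate}
\item If $x\in\Omega$, then $\Ric_{\tilde g_t}(Ch_tv,Ch_tv)\geq|v|^2$ for all
$t>0$.
\item If $x\notin\Omega$, then $\Ric_{\tilde g_t}(Ch_tv,Ch_tv)\geq\frac18|v|^2$
for all $t\geq t_0$, where $t_0$ is independent of $x$ and $v$.
\end{enumerate}
\end{theorem}

The hypothesis on the fundamental group enters only through the following known
fact \cite{N}, \cite{Ber}. We include its proof.

\begin{proposition}\label{bracket}
There is a $\mu>0$ such that $\sum_{j>m}|[k,k_j]|^2\geq\mu|k|^2$ for all
$x\in\Mreg$ and all $k\in\mathfrak m_x$.
\end{proposition}

\begin{proof}
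The sum does not depend on the orthonormal basis of $\mathfrak m_x$, and the
principal isotropy groups are conjugate. So it suffices to show, for one $x$,
that $k\in\mathfrak m_x$ and $[k,\mathfrak m_x]=0$ imply $k=0$.

We have $[k,\mathfrak g_x]\subset\mathfrak m_x$, while
$\gbi([k,\mathfrak g_x],\mathfrak m_x)=\gbi(\mathfrak g_x,[k,\mathfrak m_x])=0$.
Thus $k$ is central. The functional $\gbi(k,\cdot)$ is then
$\mathrm{Ad}_G$--invariant and vanishes on $\mathfrak g_x$ and on
$[\mathfrak g,\mathfrak g]$, so it defines a closed, invariant $1$--form on
$G/G_x$. As $\pi_1(G/G_x)$ is finite, this form is the differential of a
function. It vanishes at a maximum of that function, and by invariance it
vanishes everywhere. Hence $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
The second sum in Proposition \ref{ricci prop} is non-negative, so Part 1 follows
from Part 2 of Theorem \ref{conf thm}.

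On the compact set $M\setminus\Omega$ the rank of $K$ is constant, so the nonzero
eigenvalues of $KK^*$ have a lower bound $\lambda>0$ there. Thus on
$\Mreg\setminus\Omega$ the forms $A_j$ and $\curv(\cdot,e_i)$ are uniformly
bounded, and $w_j\leq1/(t\lambda)$ for $j>m$. So there is a constant $\Lambda$,
independent of $x$, $v$ and $t$, with
\[
|\mathcal R(v)|\leq\Lambda|v|^2\quad\text{and}\quad
\sum_{j>m}w_j\big|\curv(v,e_j)-A_j(v)\big|\leq\frac\Lambda t|v|^2 .
\]
Write $v=y+z$, with $y$ horizontal and $z$ tangent to the orbit. By
\eqref{quotient},
\[
\mathcal R(v)\geq\tfrac12|y|^2-2\Lambda|y||z|-\Lambda|z|^2
\geq\tfrac14|y|^2-(4\Lambda^2+\Lambda)|z|^2 .
\]
Moreover, $K^*v\in\mathfrak m_x$ and $|K^*v|^2\geq\lambda|z|^2$. For
$t\geq1/\lambda$ we have $1-w_j\geq\frac12$ whenever $j>m$. So Propositions
\ref{ricci prop} and \ref{bracket} give
\begin{align*}
\Ric_{\tilde g_t}(Ch_tv,Ch_tv)
&\geq\mathcal R(v)-\frac\Lambda t|v|^2+\frac{\mu\lambda t^2}8|z|^2\\
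&\geq\frac14|y|^2+\left(\frac{\mu\lambda t^2}8-4\Lambda^2-\Lambda\right)|z|^2
-\frac\Lambda t|v|^2 .
\end{align*}
This is at least $\frac18|v|^2$ once $t$ is large in terms of $\lambda$, $\mu$
and $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{explicit}]
Let $t\geq t_0$. By Theorem \ref{estimate},
\[
\Ric_{\tilde g_t}(Ch_tv,Ch_tv)\geq\tfrac18|v|^2
\]
for all $v\in T\Mreg$. Both sides are continuous on $TM$, and $\Mreg$ is dense,
so the inequality holds for all $v\in TM$. Since $Ch_t$ is an automorphism of
$TM$, the $G$--invariant metric $\tilde g_t$ has positive Ricci curvature.
\end{proof}

\end{document}
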